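\documentclass[12pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}
\usepackage{enumitem}\setlist{nosep}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{ex}{Example}

\newcommand{\dom}{\mathcal{D}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Mid}{\mathrm{Mid}}
\newcommand{\whiteqed}{\hfill$\square$}
\newcommand{\header}[1]{\begin{center}\textit{#1}\end{center}}

\begin{document}

\title{Sequential Inclusion and the Equivalence of\\ Individual and Group Strategy-Proofness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the preference domains on which every strategy-proof rule is group strategy-proof. Barber\`a, Berga, and Moreno (2010) showed that \emph{sequential inclusion} is sufficient for this equivalence and gave a partial answer on necessity. First, we prove that when agents share a common set of preferences, sequential inclusion is necessary and sufficient for the equivalence to hold on all subdomains. No richness assumption is needed. Second, we show that the problem is intractable once either qualification is dropped. On a common domain itself, deciding the equivalence is coNP-complete for every fixed number $n\geq2$ of agents. With agent-specific domains it is coNEXP-complete, even if each agent has only two strict preferences. Hence, unconditionally, no efficiently verifiable condition characterizes the equivalence in general.
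\end{abstract}

\tableofcontents

\section{Introduction}

A rule is \emph{strategy-proof} if no agent gains by misreporting her preference, and \emph{group strategy-proof} if no coalition has a joint misreport that makes all of its members strictly better off. Whether the second requirement adds anything to the first depends on the preference domain. With single-peaked preferences, the median rules of \citet{Mou} resist coalitions as well as individuals. With separable preferences over sets of candidates, voting by committees \citep{BSZ} is strategy-proof, but coalitions can gain by trading votes.

\citet{BBM} ask on which domains the two properties coincide for \emph{all} rules. They identify a sufficient condition, \emph{sequential inclusion}, which excludes certain cycles among the agents' preferences. On necessity they offer what they call a partial answer: if the equivalence holds on every subdomain, and the domain allows for opposite preferences, then sequential inclusion holds. The second hypothesis is restrictive. The single-peaked domain on three or more alternatives violates it, for instance. It has thus remained open whether sequential inclusion is necessary without such an assumption and, more broadly, whether any usable condition is both necessary and sufficient.

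This paper answers both questions. We begin with \emph{common} domains, where all agents have the same set of admissible preferences. Theorem~\ref{thm:char} shows that the equivalence holds on every subdomain of a common domain if and only if sequential inclusion holds. The sets of alternatives and of preferences are arbitrary, and indifferences are allowed. The theorem also determines the size of the smallest coalition that can manipulate a strategy-proof rule on some subdomain: it is the length of a shortest cycle.

We then show that no comparable result is available outside this case. If the equivalence is required only on the common domain itself, deciding it is coNP-complete for each fixed number of agents (Theorem~\ref{thm:conp}). If admissible preferences may differ across agents, as in the model of \citet{BBM}, the problem is coNEXP-complete, whether or not subdomains are included (Theorem~\ref{thm:nexp}). The last result rules out, without any unproved hypothesis, every characterization by efficiently verifiable forbidden patterns or by the existence of an efficiently verifiable structure (Corollary~\ref{cor:none}). Table~\ref{tab} collects these findings.

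\begin{table}[ht]
\centering
\begin{tabular}{lll}\toprule
 & On all subdomains & On the domain itself\\ \midrule
Common domain & iff sequential inclusion & coNP-complete (fixed $n\geq 2$)\\
Agent-specific domains & coNEXP-complete & coNEXP-complete\\ \bottomrule
\end{tabular}
\caption{When strategy-proofness implies group strategy-proofness}\label{tab}
\end{table}

Section~\ref{sec:lit} reviews earlier work, and Section~\ref{sec:model} sets up the model. The characterization is in Section~\ref{sec:char} and the negative results are in Section~\ref{sec:hard}. Section~\ref{sec:proofs} contains the proofs.

\subsection{Equivalence Conditions in the Literature}\label{sec:lit}

Existing equivalence results are of two kinds. The first kind restricts only the domain. Besides sequential inclusion, it includes the richness condition of \citet{LZ} and the weaker ``indirect'' form of sequential inclusion in \citet{BBM}. These are sufficient conditions. The partial converse described above is the only general necessity result we know of, and it is the closest precursor of Theorem~\ref{thm:char}. The second kind also restricts the rule. Examples are \citet{BBM16} for private good economies and \citet{Man} for stable marriage rules. Our results concern the first kind.

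We borrow several tools. The sufficiency half of Theorem~\ref{thm:char} is due to \citet{BBM}. The rule that proves necessity is built on the Borda count, which \citet{BPT} show to be strategy-proof on the cyclic shifts of a ranking; the new ingredient is a profile-dependent tie-breaking rule. The proof of Theorem~\ref{thm:conp} repeatedly replaces a manipulator's true preference by one that leaves the truthful outcome unchanged. This device appears in \citet{LZ} and, for matching with contracts, in \citet[Theorem~3]{HK}. Finally, a coNEXP-completeness result about functions of many arguments that preserve given relations is known in constraint satisfaction \citep{Wil}, although our reduction does not use it.

\section{Preliminaries}\label{sec:model}

Let $N=\{1,\dots,n\}$ be a set of $n\geq2$ \emph{agents} and $A$ a set of \emph{alternatives}. A \emph{preference} is a complete and transitive relation $R$ on $A$, with strict part $P$. A \emph{strict} preference is a linear order, and we write it as a list from best to worst. A \emph{domain} is a product $\dom=\prod_{i\in N}D_i$ of non-empty sets of preferences. It is \emph{common} if $\dom=D^n$ for some $D$. A \emph{subdomain} of $\dom$ is a product $\prod_i D_i'$ with $\emptyset\neq D'_i\subseteq D_i$. A \emph{rule} on $\dom$ is a function $f:\dom\to A$.

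A \emph{manipulation} of $f$ is a triple $(S,R,R')$, with $\emptyset\neq S\subseteq N$ and $R,R'\in\dom$, such that $R_j=R'_j$ for all $j\notin S$ and $f(R')\mathrel{P_i}f(R)$ for all $i\in S$. Its \emph{size} is $|S|$, and the agents in $S$ are its \emph{members}. It is \emph{minimal} if $f$ has no manipulation of smaller size. A rule is \emph{$k$-group strategy-proof} if it has no manipulation of size at most $k$. The cases $k=1$ and $k=n$ are \emph{strategy-proofness} and \emph{group strategy-proofness}.\footnote{The latter is often called \emph{weak} group strategy-proofness. Our terminology follows \citet{BBM}.}

\begin{definition}
A domain is an \emph{equivalence domain} if every strategy-proof rule on it is group strategy-proof. It is a \emph{hereditary equivalence domain} if all of its subdomains are equivalence domains. \whiteqed
\end{definition}

\subsection{Sequential Inclusion}

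We state sequential inclusion through the configurations that it excludes. Indices along a cycle of length $m$ are read modulo $m$.

\begin{definition}
Preferences $R^1,\dots,R^m$ form a \emph{cycle of length $m$ at $(a,b)\in A^2$} if there are alternatives $x_1,\dots,x_m$ such that
\begin{equation}\label{eq:cycle}
x_t\mathrel{R^t}b\mathrel{P^t}a\mathrel{R^t}x_{t+1}\quad\text{for all }t.
\end{equation}
A domain satisfies \emph{sequential inclusion} if at none of its profiles do the preferences of distinct agents form a cycle.\footnote{\citet{BBM} consider the agents who strictly prefer $b$ to $a$. They write $i\succsim j$ if $i$'s weak lower contour set at $a$ is contained in $j$'s strict lower contour set at $b$, and require $\succsim$ to be complete and acyclic. Now $i\not\succsim j$ means that $a\mathrel{R_i}x\mathrel{R_j}b$ for some $x$. So completeness excludes exactly the cycles of length two and, given completeness, acyclicity excludes exactly the longer ones.} \whiteqed
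\end{definition}

No cycle has length one. A common domain $D^n$ satisfies sequential inclusion if and only if $D$ contains no cycle of length at most $n$.

\begin{ex}[A cycle of length two]\label{ex:two}
The preferences $\lambda=(c,b,a,d)$ and $\rho=(d,b,a,c)$ form a cycle at $(a,b)$. Define a rule on $\{\lambda,\rho\}^2$ by
\[
f^\circ(\lambda,\lambda)=c,\qquad f^\circ(\rho,\rho)=d,\qquad f^\circ(\rho,\lambda)=a,\qquad f^\circ(\lambda,\rho)=b.
\]
An agent facing $\lambda$ chooses between $c$ and one of $a,b$, and she gets $c$ exactly when she prefers it. The same holds for $\rho$ and $d$. Thus $f^\circ$ is strategy-proof. At $(\rho,\lambda)$, however, both agents gain by exchanging their reports.

The domain $\{\rho\}\times\{\lambda\}$ also violates sequential inclusion, but nobody can misreport on it. Hence the condition is not necessary for hereditary equivalence when domains are agent-specific. \whiteqed
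\end{ex}

\section{Characterization for Common Domains}\label{sec:char}

In Example~\ref{ex:two}, the cycle supplies the misreports as well as the true preferences. Our first theorem rests on the fact that a \emph{shortest} cycle always does so.

\begin{thm}\label{thm:char}
Let $D$ be a non-empty set of preferences and let $2\leq k\leq n$. The following statements are equivalent.
\begin{enumerate}[label=(\roman*)]
\item On every subdomain of $D^n$, every strategy-proof rule is $k$-group strategy-proof.
\item The same holds on every subdomain with at most two preferences per agent.
\item $D$ contains no cycle of length at most $k$.
\end{enumerate}
In particular, $D^n$ is a hereditary equivalence domain if and only if it satisfies sequential inclusion.
\end{thm}
\begin{proof}Given in Section~\ref{pf:char}.\end{proof}

To see why opposite preferences make necessity easy, suppose that an agent's only misreport is the reverse of her true preference. Her two incentive constraints then coincide, so only the true preferences restrict the design of a manipulable rule. In a general domain, the misreports bring constraints of their own. We handle them by showing that a shortest cycle is rigid: its preferences rank $x_1,\dots,x_m$ as the $m$ cyclic shifts of one order. Each agent can then misreport the preference that lies halfway around the cycle.

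Two further points deserve mention. First, for finite $A$ the theorem gives a polynomial-time test. For each pair $(a,b)$, draw an arc from $x$ to $y$ whenever $x\mathrel{R}b\mathrel{P}a\mathrel{R}y$ for some $R\in D$, and compute a shortest directed cycle. Second, it matters that subdomains may differ across agents. Appendix~\ref{app:more} shows that the theorem fails if only common subdomains are considered.

\section{Limits to Characterization}\label{sec:hard}

We now drop, in turn, the two qualifications in Theorem~\ref{thm:char}. In this section $A$ is finite, and a domain is given by listing the preferences in each $D_i$. Completeness is with respect to polynomial-time many-one reductions.

\begin{thm}\label{thm:conp}
Fix $n\geq2$. Deciding whether $D^n$ is an equivalence domain is coNP-complete, even if all preferences in $D$ are strict.
\end{thm}
\begin{proof}Given in Section~\ref{pf:conp}.\end{proof}

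Thus it is easy to tell whether a strategy-proof but manipulable rule exists on some subdomain of $D^n$, and hard to tell whether one exists on all of $D^n$. With agent-specific domains and $n$ part of the input, both questions become much harder.

\begin{thm}\label{thm:nexp}
Deciding whether a domain is an equivalence domain is coNEXP-complete, and so is deciding whether it is a hereditary equivalence domain. Both statements hold even if every agent has exactly two preferences, both strict.
\end{thm}
\begin{proof}Given in Section~\ref{pf:nexp}.\end{proof}

\begin{cor}\label{cor:none}
Neither problem in Theorem~\ref{thm:nexp} belongs to $\mathrm{NP}\cup\mathrm{coNP}$. In particular, neither is solvable in polynomial time.
\end{cor}
\begin{proof}Given in Section~\ref{pf:none}.\end{proof}

Domain conditions commonly take one of two forms. Some, like sequential inclusion, forbid configurations that have polynomial size and can be recognized in polynomial time. Others, like single-peakedness, require a structure that has polynomial size and can be checked in polynomial time. Conditions of the first form lie in coNP, and those of the second lie in NP. By Corollary~\ref{cor:none}, no condition of either form is necessary and sufficient for the equivalence.

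Like \citet{BBM}, we quantify over all rules and impose neither unanimity nor full range. We also do not determine the exact complexity for common domains when $n$ is part of the input. Theorem~\ref{thm:conp} shows only that this variant is coNP-hard.

\section{Proofs}\label{sec:proofs}

The arguments rely on three lemmas, which are proved in Appendix~\ref{app:lemmas}. The first collects standard observations. Its part (a) is the sufficiency argument for sequential inclusion.

\begin{lem}\label{lem:min}
Let $(S,R,R')$ be a minimal manipulation of a strategy-proof rule $f$. Write $u=f(R)$ and $v=f(R')$, and let $i\in S$ and $Q\in D_i$.
\begin{enumerate}[label=(\alph*)]
\item Some $j\in S\setminus\{i\}$ satisfies $u\mathrel{R_i}f(R'_i,R_{-i})\mathrel{R_j}v$. Consequently, the true preferences of some distinct members form a cycle at $(u,v)$.
\item We cannot have both $f(Q,R_{-i})=u$ and $f(Q,R'_{-i})=v$.
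\item If $Q$ and $R_i$ are strict and everything above $u$ in $Q$ is above $u$ in $R_i$, then $f(Q,R_{-i})=u$.
\end{enumerate}
\end{lem}

The other two lemmas concern the cube $\{0,1\}^m$, whose coordinates $1,\dots,m$ are read modulo $m$. We write $\zero$ and $\one$ for the constant vectors, $e_t$ for the $t$-th unit vector, and $z^t$ for $z$ with coordinate $t$ flipped. An index $k$ is a \emph{descent} of $z$ if $z_{k-1}=1$ and $z_k=0$. Every non-constant vector has a descent. The only descent of $e_t$ is $t+1$, and the only descent of $\one-e_t$ is $t$. Raising $z_t$ can destroy only the descent $t$ and can create only the descent $t+1$.

\begin{lem}\label{lem:select}
Let $m\geq2$, $h=\lfloor m/2\rfloor$, and $I_t=\{t+1,\dots,t+h\}$. One can select a descent $\varphi(z)$ of every non-constant $z\in\{0,1\}^m$ so that the following holds. If $z$ and $z^t$ are non-constant, $z_t=0$, and $\varphi(z)\neq\varphi(z^t)$, then $\varphi(z)\notin I_t$ and $\varphi(z^t)\in I_t$.
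\end{lem}

For the last lemma, let $m\geq3$ and $L=\{1,\dots,m,*\}$, and fix a set $\Mid_t\subseteq L\setminus\{t,t+1\}$ for each coordinate $t$. At bit $0$, the \emph{source} of $t$ is $t$ and its \emph{target} is $t+1$. At bit $1$, these roles are exchanged. The source, the set $\Mid_t$, and the target form three \emph{tiers}, in this order. We write $k\to_{t,\varepsilon}l$ if, at bit $\varepsilon$, both $k$ and $l$ belong to tiers of $t$ and that of $k$ is strictly earlier.

\begin{lem}\label{lem:ring}
Let $F:\{0,1\}^m\to L$ satisfy $F(z)\to_{t,z_t}F(z^t)$ whenever $F(z)\neq F(z^t)$. For any $z$ and $z'$, at least one of the following holds.
\begin{enumerate}[label=(\alph*)]
\item $F$ is constant along some path of the cube from $z$ to $z'$.
\item $F(z)\to_{t,z_t}F(z')$ for some $t$ with $z_t\neq z'_t$.
\item $\{z,z'\}=\{\zero,\one\}$, $F(\zero)=F(\one)=*$, and $F(e_{k-1})=F(\one-e_k)=k$ for all $k$.
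\end{enumerate}
\end{lem}

\subsection{Proof of Theorem~\ref{thm:char}}\label{pf:char}

Clearly (i) implies (ii), and (iii) implies (i) by Lemma~\ref{lem:min}(a). To show that (ii) implies (iii), suppose $D$ contains a cycle of length at most $k$. Among the cycles in $D$ at \emph{all} pairs of alternatives, take a shortest one and write it as in \eqref{eq:cycle}. Its length satisfies $2\leq m\leq k$.

\header{Step 1: the shape of a shortest cycle}

If $x_s\mathrel{R^t}b$ for some $s\neq t$, then $x_{t+1},\dots,x_s$ support a shorter cycle, closed by $R^t$. If $a\mathrel{R^t}x_s$ for some $s\neq t+1$, then so do $x_s,\dots,x_t$. Therefore
\begin{equation}\label{eq:chord}
b\mathrel{P^t}x_s\ \text{ for }s\neq t,\qquad x_s\mathrel{P^t}a\ \text{ for }s\neq t+1 .
\end{equation}
Next, for distinct indices $p,q,r$,
\begin{equation}\label{eq:rot}
x_r\mathrel{R^p}x_q\quad\Longrightarrow\quad x_p\mathrel{P^q}x_r .
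\end{equation}
Otherwise $x_p\mathrel{R^p}b\mathrel{P^p}x_r\mathrel{R^p}x_q$ and $x_q\mathrel{R^q}b\mathrel{P^q}x_r\mathrel{R^q}x_p$. This is a cycle of length two at $(x_r,b)$, whereas three distinct indices exist only if $m\geq3$.

Now take $s\notin\{t,t+1\}$. By \eqref{eq:cycle} and \eqref{eq:chord}, $x_t\mathrel{P^{s-1}}a\mathrel{R^{s-1}}x_s$. Applying \eqref{eq:rot} to $(p,q,r)=(s-1,s,t)$ gives $x_{s-1}\mathrel{P^s}x_t$. Applying it to $(s,t,s-1)$ then gives $x_s\mathrel{P^t}x_{s-1}$. The last relation also holds for $s=t$, by \eqref{eq:cycle} and \eqref{eq:chord}. Hence, for every $t$,
\begin{equation}\label{eq:latin}
x_t\mathrel{P^t}x_{t-1}\mathrel{P^t}\cdots\mathrel{P^t}x_{t+1}.
\end{equation}

\header{Step 2: a manipulable rule}

Let $h$, $I_t$, and $\varphi$ be as in Lemma~\ref{lem:select}. Give each agent $t\leq m$ the two preferences $R^t$ and $R^{t+h}$, and encode them as $z_t=0$ and $z_t=1$. Give every other agent a single preference. On this subdomain, define
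\[
f(\zero)=a,\qquad f(\one)=b,\qquad f(z)=x_{\varphi(z)}\ \text{ otherwise}.
\]
Strategy-proofness requires $f(z)\mathrel{R^t}f(z^t)$ and $f(z^t)\mathrel{R^{t+h}}f(z)$ whenever $z_t=0$. There are three cases.
\begin{itemize}
\item If $z=\zero$, the outcome moves from $a$ to $x_{t+1}$. The two relations follow from \eqref{eq:cycle} and \eqref{eq:chord}, since $t+h\neq t$ modulo $m$.
\item If $z^t=\one$, the outcome moves from $x_t$ to $b$, and the same equations apply.
\item Otherwise, the outcome either stays put or moves from some $x_p$ with $p\notin I_t$ to some $x_q$ with $q\in I_t$. By \eqref{eq:latin}, the alternatives indexed by $I_t$ are the worst $h$ of $x_1,\dots,x_m$ under $R^t$ and the best $h$ under $R^{t+h}$.
\end{itemize}
So $f$ is strategy-proof. Agents $1,\dots,m$ all gain by moving from $\zero$ to $\one$, and hence (ii) fails. \qed

\subsection{Proof of Theorem~\ref{thm:conp}}\label{pf:conp}

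For fixed $n$, a rule is a table of polynomial size, and both incentive properties can be checked in polynomial time. The problem is therefore in coNP. For hardness we use \textsc{Set Splitting}, which is NP-complete \citep[problem SP4]{GJ}: given a finite family $\mathcal E$ of finite non-empty sets of integers, decide whether some set $X$ is such that every $E\in\mathcal E$ meets both $X$ and its complement.

\header{Construction}

For each $E\in\mathcal E$ and each sign $\sigma\in\{+,-\}$, create $2n+1$ \emph{packets}. Each packet consists of new alternatives, called \emph{tokens}, one for each $e\in E$. This token has \emph{level} $e$ and \emph{sign} $\sigma$. Distinct packets are disjoint. The set $A$ consists of all tokens and four \emph{core} alternatives $a,b,c,d$.

For each sign $\sigma$, the \emph{base order} $\pi^\sigma$ begins with $b,a,c,d$ and continues with the tokens by increasing level. Within a level, it puts the tokens of sign $\sigma$ first. Tokens of equal level and sign are ordered in the same way in $\pi^+$ and $\pi^-$. A \emph{list} is one of the following: $(c)$; $(d)$; $(w,c)$ for a token $w$; or a packet arranged by decreasing level. Let $\pi^\sigma[K]$ be obtained from $\pi^\sigma$ by moving the list $K$ to the top, in the order of the list. Let $D$ consist of all orders $\pi^\sigma[K]$. We will repeatedly use the following observation:
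\begin{quote}
If $u\notin K$, the alternatives above $u$ in $\pi^\sigma[K]$ are those in $K$ together with those above $u$ in $\pi^\sigma$.
\end{quote}
We show that $\mathcal E$ can be split if and only if $D^n$ is not an equivalence domain.

\header{Part 1: a splitting yields a manipulable rule}

Suppose $X$ splits $\mathcal E$. Let $O$ consist of the positive tokens with level in $X$ and the negative tokens with level outside $X$. Then $O$ meets every packet, and the two base orders agree on $O$. Below, ``later'' refers to this common order. For $Q=\pi^\sigma[K]$, let $\tau(Q)$ be the first element of $K$ that lies in $O$, if there is one. It is also the latest element of $K\cap O$.

The rule depends only on agents $1$ and $2$. If at least one of $\tau(R_1)$ and $\tau(R_2)$ is defined, it selects the latest of those that are defined. Otherwise neither list is a packet, so each of $R_1,R_2$ ranks the core as $\lambda$ or $\rho$. The rule then applies $f^\circ$ from Example~\ref{ex:two}.

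To check strategy-proofness, let $\{i,j\}=\{1,2\}$. Suppose first that $\tau(R_i)$ is undefined. Then $i$ ranks the core above $O$ and ranks $O$ in the base order. If $\tau(R_j)$ is defined, she obtains it and can otherwise obtain only later tokens. If not, she gains neither within $f^\circ$ nor by inducing a token. Suppose next that $\tau(R_i)$ is defined. It is her best alternative in the range of the rule. She obtains it unless $\tau(R_j)$ is later. In that case she obtains $\tau(R_j)$, and she can induce only this token or later ones. None of these is in her list, so she ranks them in the base order.

The rule is thus strategy-proof. Agents $1$ and $2$ manipulate it by switching from $(\pi^+[d],\pi^+[c])$ to $(\pi^+[c],\pi^+[d])$.

\header{Part 2: a manipulable rule yields a splitting}

Let $f$ be strategy-proof on $D^n$ with a minimal manipulation $(S,R,R')$. Write $u=f(R)$ and $v=f(R')$. If $Q\in D$ has $v$ at the top, strategy-proofness gives $f(Q,R'_{-i})=v$. Lemma~\ref{lem:min} therefore has two consequences.
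\begin{enumerate}[label=(M\arabic*)]
\item There are no $i\in S$ and $Q\in D$ such that $Q$ has $v$ at the top and everything above $u$ in $Q$ is above $u$ in $R_i$.
\item The members' true preferences do not all have the same set of alternatives above $v$.
\end{enumerate}
\medskip

First, we claim that $v\in\{a,b\}$. Suppose $v\in\{c,d\}$, and take a member with $R_i=\pi^\sigma[K]$. Either $v\notin K$ or $v$ is last in $K$, so $u\notin K$. Then $Q=\pi^\sigma[v]$ contradicts (M1). Suppose instead that $v$ is a token. If $v\notin K$ for some member with $R_i=\pi^\sigma[K]$, then $u$ is a token outside $K$, and $Q=\pi^\sigma[v,c]$ contradicts (M1). So $v$ is in the list of every member's true preference. It is first in none of them, by (M1) with $Q=R_i$. Each of these lists is then the packet containing $v$, which contradicts (M2).

Second, we claim that $u$ is in the core. Since $v\in\{a,b\}$ is in no list, $u$ is not in the list of any $R_i$ with $i\in S$. Suppose $u$ is a token. One member at a time, replace $R_i=\pi^\sigma[K]$ by $\pi^\sigma[c]$. By Lemma~\ref{lem:min}(c) the outcome remains $u$, and all members still prefer $v$ to $u$. We reach a minimal manipulation that contradicts (M2).

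Fix two distinct members $i$ and $j$. The base orders agree on the core, so changing the base order of $R_i$ or $R_j$ does not change the set of alternatives above $u$. By Lemma~\ref{lem:min}(c), we may thus assume that $R_i$ has base order $\pi^+$ and $R_j$ has base order $\pi^-$.

Call a packet \emph{fresh} if it is disjoint from the lists of all $R_l$ and $R'_l$ with $l\in S$. Every list meets at most one packet, so there is a fresh packet for each $E$ and each sign. For a fresh packet $K$, put $Q_K=\pi^+[K]$. We claim that
\begin{equation}\label{eq:fresh}
f(Q_K,R_{-l})\in K\quad\text{for every }l\in S.
\end{equation}
Let $w=f(Q_K,R_{-l})$ and $w'=f(Q_K,R'_{-l})$. By strategy-proofness, $w$ is weakly above $u$ in $Q_K$ and weakly below $u$ in $R_l$. Hence $w\in K\cup\{u\}$, and likewise $w'\in K\cup\{v\}$. Suppose $w=u$. Then $w'\in K$ by Lemma~\ref{lem:min}(b). Since $K$ is fresh, every member's preference in $R'$ ranks the core alternative $u$ above $w'$. So $S\setminus\{l\}$ manipulates from $(Q_K,R'_{-l})$ to $(Q_K,R_{-l})$, contrary to minimality. This proves \eqref{eq:fresh}.

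Now let $K$ be a fresh positive packet and $K'$ a fresh negative packet. Put
\[
p(K)=f(Q_K,R_{-i})\in K,\qquad q(K')=f(Q_{K'},R_{-j})\in K'.
\]
Suppose these two tokens have the same level $e$. Let $w$ be the outcome when $i$ reports $Q_K$, $j$ reports $Q_{K'}$, and all others report as in $R$.

By strategy-proofness, $w$ is weakly below $p(K)$ in $R_j$. So $w$ is a token of level greater than $e$ or a positive token of level $e$. Likewise, $w$ is weakly below $q(K')$ in $R_i$. So it is a token of level greater than $e$ or a negative token of level $e$. Its level therefore exceeds $e$. Strategy-proofness also puts $w$ weakly above $q(K')$ in $Q_K$, which forces $w\in K$, and weakly above $p(K)$ in $Q_{K'}$, which forces $w\in K'$. This is impossible because packets are disjoint.

Let $X$ be the set of levels of the tokens $p(K)$, over all fresh positive packets $K$. Every $E\in\mathcal E$ meets $X$. It also contains the level of some $q(K')$, which lies outside $X$. Hence $X$ splits $\mathcal E$. \qed

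\subsection{Proof of Theorem~\ref{thm:nexp}}\label{pf:nexp}

A subdomain and a rule on it can be guessed and checked in exponential time, so both problems are in coNEXP. When every agent has two preferences, the two problems coincide. Indeed, a rule on a subdomain extends to the whole domain by ignoring the agents who were left with one preference, and this preserves both strategy-proofness and manipulations. It thus suffices to prove that the first problem is hard on such domains.

A \emph{dependency quantified Boolean formula} has universal variables $p_1,\dots,p_g$, existential variables $q_1,\dots,q_r$ with dependency sets $Y_1,\dots,Y_r\subseteq\{p_1,\dots,p_g\}$, and $s$ non-empty clauses. We may assume $g,s\geq1$. The formula is \emph{true} if each $q_j$ can be made a Boolean function of the variables in $Y_j$ so that all clauses hold for all values of $p_1,\dots,p_g$. Deciding truth is NEXP-complete \citep{PRA}.\footnote{Clausal form is no restriction. One introduces, for each subformula, an existential variable that depends on all universal variables.} We build in polynomial time a domain that is an equivalence domain if and only if the formula is false.

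\header{Construction}

Let $\nu=2g+r$ and $m=2\nu+s+2$. There are $2g$ \emph{input agents}, named $i$ and $\bar\imath$ for $i=1,\dots,g$, and a separate group of $m$ \emph{ring agents}, named $t=1,\dots,m$. Each agent has two preferences $P^0$ and $P^1$. A profile is thus a pair $(z,y)$ of bit vectors, $z$ for the ring agents and $y$ for the input agents. Following the usual two-rail encoding, call $y$ \emph{valid} if $y_{\bar\imath}=1-y_i$ for all $i$. A valid $y$ represents the assignment $p_i=y_i$.

The alternatives are partitioned into \emph{blocks} $B_1,\dots,B_m,B_*$. Each block carries a linear order $<$ and has a set of input agents as its \emph{scope}.
\begin{itemize}
\item $B_2,B_4,\dots,B_{2\nu}$ are the \emph{Boolean blocks}, $B_k=\{0_k<1_k\}$. Each input agent has one, her \emph{input block}, whose scope is that agent alone. Each $q_j$ has one, with scope $\{i,\bar\imath:p_i\in Y_j\}$.
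\item $B_{2\nu+2},\dots,B_{m-1}$ are the \emph{clause blocks}, one per clause. Each has its own alternatives
\[
\bot_1<\dots<\bot_g<[\text{one alternative per literal of the clause}]<\top_1<\dots<\top_g .
\]
\item $B_*=\{b'<b<a<a'\}$, and the remaining blocks are singletons.
\end{itemize}
The scope of every non-Boolean block is the set of all input agents.

The alternatives in clause blocks make \emph{demands} on Boolean blocks. The alternative $\bot_i$ demands the value $0$ of the input blocks of $i$ and $\bar\imath$, and $\top_i$ demands $1$ of both. A positive (negative) literal demands $1$ ($0$) of the block of its variable, where the block of $p_i$ is the input block of $i$. For a Boolean block $B_k$ and $\varepsilon\in\{0,1\}$, let $W(\varepsilon_k)$ consist of the alternatives that demand $1-\varepsilon$ of $B_k$, together with $a$ and $b$ if $B_k$ is an input block.

Both preferences of an input agent rank the blocks in the order $B_1,\dots,B_m,B_*$. Within each block, $P^0$ prefers lower alternatives. The preference $P^1$ prefers higher alternatives in the blocks whose scope contains the agent, and lower ones elsewhere.

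For the ring agents, put $\Mid_t=\{t+2,\dots,m,*\}$ if $t<m$, and $\Mid_m=\{2,\dots,m-1,*\}$. Let $M_t$ be the union of the blocks indexed by $\Mid_t$. Let $Z_t=B_1\cup\dots\cup B_{t-1}$ if $t<m$, and $Z_m=\emptyset$. With $B_{m+1}=B_1$, the default preferences are
\[
P^0_t=(Z_t,\ B_t,\ M_t,\ B_{t+1}),\qquad P^1_t=(Z_t,\ B_{t+1},\ M_t,\ B_t).
\]
For each Boolean block $B_k$, ring agents $k-1$ and $k$ instead have
\begin{align*}
P^0_{k-1}&=(Z_{k-1},\ B_{k-1},\ W(1_k),\ M_{k-1}\setminus W(1_k),\ 0_k,\ 1_k),\\
P^1_{k-1}&=(Z_{k-1},\ 0_k,\ W(1_k),\ 1_k,\ M_{k-1}\setminus W(1_k),\ B_{k-1}),\\
P^0_{k}&=(Z_{k},\ 1_k,\ W(0_k),\ 0_k,\ M_{k}\setminus W(0_k),\ B_{k+1}),\\
P^1_{k}&=(Z_{k},\ B_{k+1},\ W(0_k),\ M_{k}\setminus W(0_k),\ 1_k,\ 0_k).
\end{align*}
A ring agent orders each displayed set in the same way in both of her preferences, always with $b$ above $a$. Ring agents $m-1$ and $m$, who have default preferences, order $B_*$ as $(a',b,a,b')$ and $(b',b,a,a')$, respectively. The internal orders are otherwise arbitrary.

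A rule is strategy-proof if and only if, whenever one agent switches from $0$ to $1$ and the outcome moves from $u$ to $v\neq u$, she has $u\mathrel{P^0}v$ and $v\mathrel{P^1}u$. The permitted moves are therefore exactly the following.
\begin{enumerate}[label=(S\arabic*)]
\item An input agent may move the outcome upward within a block whose scope contains her.
\item Ring agent $t$ may move the outcome from $B_k$ to $B_l$ if $k\to_{t,0}l$, with two exceptions for each Boolean block $B_k$. Agent $k-1$ may not move it from $W(1_k)$ to $1_k$, and agent $k$ may not move it from $0_k$ to $W(0_k)$.
\end{enumerate}

\header{Part 1: a true formula yields a manipulable rule}

Fix functions $q_j$ that make the formula true. For each $k\leq m$ we define a non-decreasing function $G_k(y)\in B_k$ that depends only on the scope of $B_k$.

For a singleton block there is no choice. For an input block, $G_k(y)$ is the agent's bit. For the block of $q_j$, the valid patterns on its scope are pairwise incomparable. So we can let $G_k(y)=1_k$ if and only if $y$ dominates, on the scope, a valid pattern at which $q_j=1$. This agrees with $q_j$ at every valid $y$.

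For a clause block, $G_k(y)=\bot_i$ for the least $i$ with $y_i=y_{\bar\imath}=0$, if there is one. Failing that, $G_k(y)=\top_i$ for the greatest $i$ with $y_i=y_{\bar\imath}=1$, if there is one. Otherwise $y$ is valid, and $G_k(y)$ is a literal that is true at $y$. This function is non-decreasing: raising $y$ can only remove pairs $00$ and add pairs $11$, and raising a valid $y$ always adds a pair $11$. By construction, the Boolean blocks meet at $y$ all demands of $G_k(y)$.

For non-constant $z$, let $f(z,y)=G_k(y)$, where $k\in\{1,\dots,m\}$ is the least descent of $z$. Further, let
\[
f(\zero,y)=\begin{cases}a&\text{if }y=\zero,\\ a'&\text{otherwise,}\end{cases}
\qquad
f(\one,y)=\begin{cases}b&\text{if }y=\one,\\ b'&\text{otherwise.}\end{cases}
\]
The moves of the input agents obey (S1). Now let ring agent $t$ raise her bit. If the block does not change, neither does the outcome. If it changes, she has destroyed the least descent $t$ or created a new least descent $t+1$ (for $t=m$, the descent $1$). In the first case the outcome moves from $B_t$ to $M_t\cup B_{t+1}$. In the second it moves from $B_t\cup M_t$ to $B_{t+1}$.

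The exceptions in (S2) do not arise with clause blocks, because all demands are met. Nor do they arise with $B_*$. A ring agent leaves $B_*$ only from $z=\zero$, where the outcome is in $\{a,b\}$ only if all input blocks have value $0$. She enters $B_*$ only at $z=\one$, where the outcome is in $\{a,b\}$ only if they all have value $1$.

Thus $f$ is strategy-proof. Every agent's $P^0$ ranks $b$ above $a$, so the coalition of all agents manipulates from $(\zero,\zero)$ to $(\one,\one)$.

\header{Part 2: a manipulable rule yields a true formula}

Let $f$ be strategy-proof. By (S1), the index $F(z)$ of the block containing $f(z,y)$ does not depend on $y$. Moreover, $f(z,\cdot)$ is non-decreasing and depends only on the scope of that block. By (S2), $F$ satisfies the hypothesis of Lemma~\ref{lem:ring}. Ring agents cannot move the outcome within a block, so alternative (a) of that lemma implies $f(z,\cdot)=f(z',\cdot)$. Hence
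\begin{equation}\label{eq:same}
F(z)=F(z')\text{ and }\{z,z'\}\neq\{\zero,\one\}\quad\Longrightarrow\quad f(z,\cdot)=f(z',\cdot).
\end{equation}
Take a minimal manipulation, from $(z,y)$ with outcome $u$ to $(z',y')$ with outcome $v$. By minimality, its members are exactly the agents whose bits differ. We go through the alternatives of Lemma~\ref{lem:ring} for $z$ and $z'$.

Suppose (a) holds, so that $v=f(z,y')$. If $v>u$, some input agent in the scope has moved from $0$ to $1$, and her true preference favors the lower alternative $u$. If $v<u$, some input agent in the scope has moved from $1$ to $0$, and she too favors $u$. So (a) is impossible.

Suppose (b) holds for ring agent $t$. She is a member, so $P_t^{z_t}$ ranks $v$ above $u$ although $u$ lies in an earlier tier. By inspection, this happens only if her source at bit $z_t$ is a Boolean block $B_k$, $u=\varepsilon_k$, and $v\in W(\varepsilon_k)\subseteq M_t$ for some $\varepsilon$. Every input agent ranks the Boolean blocks above the clause blocks and $B_*$. So no input agent is a member, and $y=y'$. Let $z''=(z')^t$. Since $F(z')\in\Mid_t$, either $F(z'')=F(z')$ or $F(z'')=k$. In the former case, \eqref{eq:same} gives $f(z'',y)=v$, so the members other than $t$ can manipulate without her. In the latter, it gives $f(z'',y)=u$, so $t$ can manipulate alone. Both are contradictions.

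Therefore (c) holds. All ring agents are members, and $u,v\in B_*$. The only comparison in $B_*$ on which ring agents $m-1$ and $m$ agree is that $b$ is above $a$. Hence $(u,v)=(a,b)$. In particular, each of $f(\zero,\cdot)$ and $f(\one,\cdot)$ takes some value in $\{a,b\}$. From now on $y$ denotes an arbitrary vector. Using (c) and \eqref{eq:same}, define
\[
G_k(y)=f(e_{k-1},y)=f(\one-e_k,y)\in B_k .
\]

Let $B_k$ be an input block. Ring agent $k-1$ moves the outcome from $f(\zero,y)$ to $G_k(y)$. By (S2), $G_k(y)=0_k$ at any $y$ with $f(\zero,y)\in\{a,b\}$. Ring agent $k$ moves the outcome from $G_k(y)$ to $f(\one,y)$. So $G_k(y)=1_k$ at any $y$ with $f(\one,y)\in\{a,b\}$. Thus $G_k$ is a non-constant, non-decreasing function of a single bit, and it equals that bit.

Next, let $B_k$ be any Boolean block and $B_l$ any clause block. Since $k+2\leq l<m$, the block $B_k$ is contained in $Z_{l-1}$ and in $Z_l$. So ring agents $l-1$ and $l$ can neither enter nor leave it, and
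\[
F(e_{k-1}+e_{l-1})=F(\one-e_k-e_l)=k .
\]
By \eqref{eq:same}, ring agent $k-1$ moves the outcome from $G_l(y)$ to $G_k(y)$ when she raises her bit at $e_{l-1}$. Likewise, ring agent $k$ moves it from $G_k(y)$ to $G_l(y)$ when she raises her bit at $\one-e_k-e_l$. The two exceptions in (S2) give $G_l(y)\notin W(G_k(y))$. In other words, the Boolean blocks meet at $y$ all demands of $G_l(y)$.

Finally, let $y$ be valid. The input blocks reproduce $y$, so $G_l(y)$ is neither a $\bot_i$ nor a $\top_i$. It is therefore a literal of the clause, and its demand is met. Define each $q_j$ by restricting the function of its block to valid vectors. Then $q_j$ depends only on $Y_j$, and every clause holds at every assignment. The formula is true. \qed

\subsection{Proof of Corollary~\ref{cor:none}}\label{pf:none}

The nondeterministic time hierarchy theorem gives $\mathrm{NP}\neq\mathrm{NEXP}$ \citep{SFM}. If a coNEXP-complete problem were in coNP, taking complements would give $\mathrm{NEXP}=\mathrm{NP}$. If it were in NP, then $\mathrm{EXP}\subseteq\mathrm{coNEXP}\subseteq\mathrm{NP}\subseteq\mathrm{EXP}$. Since EXP is closed under complement, this again gives $\mathrm{NEXP}=\mathrm{NP}$. \qed

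\appendix

\section{More on the Role of Subdomains}\label{app:more}

The manipulable rule in the proof of Theorem~\ref{thm:char} is defined on a subdomain that treats agents differently. The next fact shows that this cannot be avoided.

\begin{fact}
For any $n\geq m\geq4$, there is a set $D$ of $m$ strict preferences such that $D^n$ violates sequential inclusion, yet $E^n$ is an equivalence domain for every non-empty $E\subseteq D$.
\end{fact}
\begin{proof}
Let $A=\{a,b,x_1,\dots,x_m\}$ and $D=\{P^1,\dots,P^m\}$, where
\[
P^t=(x_t,\ b,\ x_{t-1},\dots,x_{t+2},\ a,\ x_{t+1}).
\]
These preferences form a cycle of length $m$ at $(a,b)$.

Consider any cycle in $D$, say at $(u,v)$ with alternatives $w_1,w_2,\dots$. Each $w_s$ differs from $u$ and $v$. It lies above both in one preference and below both in another. Since $b$ is always second and $a$ is always second to last, $w_s\notin\{a,b\}$. If some $x_k$ were $u$ or $v$, then $w_{s+1}$ would precede $w_s$ in the sequence $x_{k-1},x_{k-2},\dots,x_{k+1}$ for every $s$, which is impossible. So $(u,v)=(a,b)$. At this pair $P^t$ links only $x_t$ to $x_{t+1}$, so the cycle uses all of $D$. By Lemma~\ref{lem:min}(a), $E^n$ is an equivalence domain for every non-empty $E\subsetneq D$.

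Now suppose a strategy-proof rule on $D^n$ has a minimal manipulation $(S,R,R')$. By the above, it leads from $a$ to $b$, and every $P^t$ is the true preference of some member. By Lemma~\ref{lem:min}(a), such a member obtains $x_{t+1}$ when she alone switches to her report in $R'$. By strategy-proofness, she can obtain only $a$ or $x_{t+1}$ by deviating alone from $R$. Every $P^s\neq P^t$ ranks $x_{t+1}$ above $a$, so each of her misreports yields $x_{t+1}$.

Let members $i$ and $j$ have true preferences $P^1$ and $P^3$. Change $R$ so that $i$ has $P^4$ and $j$ has $P^2$. At this profile, $i$ can secure her top alternative $x_4$ by reporting $P^1$, and $j$ can secure her top alternative $x_2$ by reporting $P^3$. Strategy-proofness forces the outcome to be both $x_4$ and $x_2$, a contradiction.
\end{proof}

\section{Proofs of the Lemmas}\label{app:lemmas}

\subsection{Proof of Lemma~\ref{lem:min}}

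Strategy-proofness gives $|S|\geq2$. For (a), let $x=f(R'_i,R_{-i})$, so that $u\mathrel{R_i}x$. If $v\mathrel{P_j}x$ for all $j\in S\setminus\{i\}$, these agents would manipulate from $(R'_i,R_{-i})$ to $R'$, contrary to minimality. So $x\mathrel{R_j}v$ for some such $j$. Passing repeatedly from $i$ to $j$ within the finite set $S$ produces a cycle.

For (b), the two equalities would let $S\setminus\{i\}$ manipulate from $(Q,R_{-i})$ to $(Q,R'_{-i})$.

For (c), suppose $w=f(Q,R_{-i})\neq u$. By strategy-proofness, $w$ is above $u$ in $Q$ and below $u$ in $R_i$, which contradicts the hypothesis. \qed

\subsection{Proof of Lemma~\ref{lem:select}}

Let $\beta_z(k)=z_{k-1}+\dots+z_{k-h}$, and let $M(z)$ be the set of maximizers of $\beta_z$.\footnote{In the proof of Theorem~\ref{thm:char}, $\beta_z(k)$ is an increasing affine function of the Borda score that agents $1,\dots,m$ give to $x_k$ among $x_1,\dots,x_m$.} Raising $z_t$ adds the indicator function of $I_t$ to $\beta_z$. Since $\beta_z(k+1)-\beta_z(k)=z_k-z_{k-h}$, we have a forward and a backward rule:
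\begin{align}
k\in M(z),\ z_k=1\quad&\Longrightarrow\quad k+1\in M(z),\ z_{k-h}=1;\label{eq:fwd}\\
k+1\in M(z),\ z_k=0\quad&\Longrightarrow\quad k\in M(z),\ z_{k-h}=0.\label{eq:bwd}
\end{align}
Let $z$ be non-constant and start from any $k\in M(z)$. Iterating \eqref{eq:fwd} if $z_k=1$, or \eqref{eq:bwd} if $z_{k-1}=z_k=0$, we reach a descent in $M(z)$.

Call the indices $1,\dots,h$ \emph{low} and $h+1,\dots,m$ \emph{high}. The \emph{priority order at $z$} is
\[
(1,\dots,h,\ m,m-1,\dots,h+1)\ \text{ if }z_m=1,\qquad
(m,m-1,\dots,h+1,\ 1,\dots,h)\ \text{ if }z_m=0 .
\]
Let $\varphi(z)$ be the first descent of $z$ in $M(z)$ according to this order.

Fix non-constant $z$ and $z'=z^t$ with $z_t=0$. The priority orders at $z$ and $z'$ agree on $I_t$ and on its complement. Indeed, they differ only if $t=m$, and $I_m$ is the set of low indices. The lemma follows from the two claims below. In their proofs, an integer stands for its residue when it is used as an index.

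\header{Claim 1: if $\varphi(z)\in I_t$, then $\varphi(z')=\varphi(z)$.}

Let $\ell=\varphi(z)\in I_t$. Then $M(z')=M(z)\cap I_t$. The descents of $z'$ in $I_t$ are those of $z$ and possibly $t+1$. So the claim can fail only if $t+1\in M(z)$ and $t+1$ precedes $\ell$ in the priority order at $z$. Suppose this is the case, and choose representatives $0\leq t<m$ and $t+2\leq\ell\leq t+h$.

Iterating \eqref{eq:bwd} from $t+1$ yields an integer $k\leq t$ that is a descent of $z$ in $M(z)$, with $z_j=z_{j-h}=0$ for $k\leq j\leq t$. By the definition of $\ell$, the index $k$ precedes neither $\ell$ nor $t+1$. The integer $j=\ell-1+h-m$ is less than $t$ and has $z_{j-h}=z_{\ell-1}=1$. Hence $j<k$, that is,
\[
k\geq\ell+h-m .
\]
\begin{itemize}
\item Suppose $t+1$ is low. If $k\geq1$, then $k$ precedes $t+1$. If $k\leq0$, then $z_m=z_0=0$ and $h<k+m\leq m$. So $k$ is high and again precedes $t+1$.
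\item Suppose $t+1$ is high. Since it precedes $\ell$, we have $\ell>m$. Then $\ell$ is low, which forces $z_m=0$. Now $h<k\leq t$, so $k$ is high and precedes $\ell$.
\end{itemize}
Each case is a contradiction.

\header{Claim 2: if $\varphi(z')\notin I_t$, then $\varphi(z)=\varphi(z')$.}

Let $\ell=\varphi(z')\notin I_t$. Then $M(z)=M(z')\setminus I_t$. The descents of $z$ outside $I_t$ are those of $z'$ and possibly $t$. So the claim can fail only if $t\in M(z')$ and $t$ precedes $\ell$ in the priority order at $z'$. Suppose this is the case, and choose representatives $1\leq t\leq m$ and $t+h+1-m\leq\ell<t$.

Iterating \eqref{eq:fwd} from $t$ yields an integer $k>t$ that is a descent of $z'$ in $M(z')$, with $z'_j=z'_{j-h}=1$ for $t\leq j<k$. By the definition of $\ell$, the index $k$ precedes neither $\ell$ nor $t$. The integer $j=\ell+h$ is at least $t$, because $m\leq2h+1$, and it has $z'_{j-h}=z'_\ell=0$. Hence
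\[
k\leq\ell+h .
\]
\begin{itemize}
\item Suppose $t$ is high. If $k\leq m$, then $k$ precedes $t$. If $k>m$, then $z'_m=1$ and $1\leq k-m\leq h$. So $k$ is low and again precedes $t$.
\item Suppose $t$ is low. Since it precedes $\ell$, we have $\ell\leq0$. Then $h<\ell+m\leq m$, so $\ell$ is high, which forces $z'_m=1$. Now $1\leq k\leq h$, so $k$ is low and precedes $\ell$.
\end{itemize}
Again each case is a contradiction, and the lemma follows. \qed

\end{document}
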